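\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\ff{{\bf F}}
\def\kk{{\bf k}}
\def\calp{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Casson--Gordon invariants of knots with slice Bing doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If some iterated Bing double of a knot $K$ is slice, then for every prime power branched cover the Casson--Gordon invariants of $K$ vanish on a metabolizer, and the corresponding twisted Alexander polynomials are norms. The same holds for any satellite link built from a trivial link along a curve that is not a proper power in the free group. If the Bing double itself is slice, the branched covers of $K$ of odd prime power degree bound rational homology balls.
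\end{abstract}

\maketitle

Let $U\subset S^3$ be a trivial link and let $\eta\subset S^3-U$ be a curve that is unknotted in $S^3$. Replace a neighborhood of $\eta$ with the exterior of a knot $K$, interchanging meridians and longitudes. The result is again $S^3$, and $U$ becomes a satellite link, which we denote $U(\eta,K)$. When $U\cup\eta$ is the Borromean rings this is the {\it Bing double} $B(K)$. Doubling all components $n$ times, starting from $K$, gives the iterated Bing double $B_n(K)$.

Unless stated otherwise we work in the topological category, so that {\it slice} refers to disjoint locally flat disks in $B^4$. If $K$ is slice then so is $B_n(K)$, and the converse is a well-known conjecture.

Harvey~\cite{Har}, Teichner and Cha~\cite{Cha1} obstructed the slicing of $B_n(K)$ using the signatures of $K$, and Cimasoni~\cite{Cim} treated boundary sliceness. Cha, Livingston and Ruberman~\cite{CLR} proved that a knot with slice Bing double is algebraically slice, and Cha and Kim~\cite{CK} extended this to all $B_n(K)$. Cochran, Harvey and Leidy~\cite{CHL}, and also Cha and Kim, found obstructions beyond algebraic concordance using von Neumann signatures. Those obstructions apply even to slicing $B_n(K)$ in a rational homology ball, and so cannot detect a knot that is itself slice in such a ball. For smooth obstructions see~\cite{CLR,CK,RS,VC}.

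We show that the whole of the Casson--Gordon obstruction to slicing $K$ also obstructs slicing its Bing doubles. Let $\Sigma_m$ denote the $m$--fold cyclic branched cover of $K$. The Witt class $\tau(K,\chi)$ of Casson and Gordon and the twisted Alexander polynomial $\Delta_\chi$ are reviewed in Section~\ref{review}.

\begin{theorem}\label{mainthm}
Suppose that $B_n(K)$ is slice for some $n$. Then $K$ is algebraically slice, and for each prime power $m$ the linking form on $H_1(\Sigma_m)$ has a metabolizer $P$, invariant under the deck transformations, with the following property. For every prime power $d$ and every character $\chi\colon H_1(\Sigma_m)\to\zz/d$ that vanishes on $P$:
\begin{enumerate}
\item $\tau(K,\chi)=0$ in $W(\qq(\zeta_d)(t))\otimes\zz[1/d]$.
\item $\Delta_\chi$ is a norm over $\qq(\zeta_d)$ if $d$ is odd, and over $\qq(\zeta_{d'})$ for some power $d'\ge d$ of $2$ if $d$ is even.
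\end{enumerate}
\end{theorem}

Thus the conclusions that Casson and Gordon~\cite{CG} and Kirk and Livingston~\cite{KL} draw from a slice disk for $K$ already follow from slice disks for $B_n(K)$. The proof uses very little about Bing doubling.

\begin{theorem}\label{generalthm}
Suppose that $\eta$ is nontrivial and is not a proper power in the free group $\pi_1(S^3-U)$. If $U(\eta,K)$ is slice in an integral homology $4$--ball, then all the conclusions of Theorem~\ref{mainthm} hold for $K$.
\end{theorem}

In this generality even the algebraic sliceness of $K$ appears to be new. As an application of Theorem~\ref{mainthm}, Livingston's algebraically slice knots of order two~\cite{Liv} have no slice iterated Bing double. Combined with the computations of Herald, Kirk and Livingston~\cite{HKL}, the theorem also settles the conjecture for small knots.

\begin{corollary}\label{tablecor}
Let $K$ be a prime knot with at most $12$ crossings, and let $n\ge1$. Then $B_n(K)$ is slice if and only if $K$ is slice.
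\end{corollary}

For $n=1$ there is a geometric counterpart, valid in either category.

\begin{theorem}\label{ballthm}
If $B(K)$ is (smoothly) slice and $m$ is a power of an odd prime $p$, then $\Sigma_m$ bounds a (smooth) $\zz_{(p)}$--homology ball.
\end{theorem}

As in~\cite{Cha1,CK,CLR}, we pass to iterated covers of the exterior of the slice disks. Two difficulties arise. A tower of $p$--fold covers controls homology only at $p$, whereas a Casson--Gordon invariant involves two primes. In addition, a cover contains many copies of $K$, whose invariants might cancel. We handle both by keeping track of an auxiliary infinite cyclic cover, with deck transformation $b$, and inverting every polynomial in $b$ whose coefficients are relatively prime. This restores control at all primes and makes all but one copy of $K$ acyclic. The metabolizer $P$ is a limit as $b$ tends to $1$. The idea of separating copies of $K$ by means of their Alexander polynomials goes back to Kawauchi~\cite{Kaw}.

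We do not prove the conjecture itself; see Section~\ref{rationalsection}.

\section{Review of Casson--Gordon invariants}\label{review}

Manifolds are compact and oriented. Let $M$ be the zero surgery on $K$ and let $\mu$ be the meridian. Write $M_e$ for the $e$--fold cyclic cover of $M$ and $\mu_e$ for the preimage of $\mu$. The infinite cyclic cover of $M$ determines a homomorphism $\epsilon\colon H_1(M_e)\to\zz$ with $\epsilon(\mu_e)=1$. If $m$ is a power of a prime $p$, then
\[
H_1(M_m)=\zz\mu_m\oplus H_1(\Sigma_m),
\]
the second summand is finite of order prime to $p$, and the linking forms of $M_m$ and $\Sigma_m$ agree. In particular, every class in $H^1(M_m;\zz)$ is a multiple of $\epsilon$.

A {\it metabolizer} of a nonsingular linking form is a submodule $P$ with $P=P^\perp$. The knot $K$ is algebraically slice if and only if the Blanchfield form on $H_1(M;\qq[t^{\pm1}])$ has a metabolizer~\cite{Kea,Lev}.

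All our coefficient systems are homomorphisms from $H_1$ to the units of a commutative ring. We write, for instance, $t^\alpha b^\beta$ for the system $x\mapsto t^{\alpha(x)}b^{\beta(x)}$. The involution inverts all variables and roots of unity. If $Z$ is a $4$--manifold with coefficients in a field $\kappa$ of characteristic zero, let $\omega(Z;\kappa)\in W(\kappa)$ be the Hermitian Witt class of the nonsingular part of its intersection form. This class is additive under gluing along boundary components, and for closed manifolds it is a bordism invariant.

Put $\kk_d=\qq(\zeta_d)$, where $\zeta_d=e^{2\pi i/d}$. Extend a character $\chi\colon H_1(\Sigma_m)\to\zz/d$ to $H_1(M_m)$ by setting $\chi(\mu_m)=0$. The union of $d$ copies of $(M_m,\chi\times\epsilon)$ bounds a $4$--manifold $Z$ over $\zz/d\times\zz$. Using the coefficients $\zeta_d^\chi t^\epsilon$, one defines
\[
\tau(K,\chi)=\tfrac1d\big(\omega(Z;\kk_d(t))-\omega(Z;\qq)\big)\in W(\kk_d(t))\otimes\zz[1/d];
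\]
see~\cite{CG,KL,Lit}. The twisted polynomial $\Delta_\chi$ is the order of $H_1(M_m;\kk_d[t^{\pm1}])$. It is the polynomial of~\cite{HKL,KL}, divided by $t-1$ when $\chi\neq0$. It is a {\it norm over} $\kk$ if it equals $f\bar f$, up to a unit, for some $f\in\kk[t^{\pm1}]$.

\section{Coefficients with an extra variable}

Let $R$ be a principal ideal domain and $A$ a finitely generated free abelian group. An element of $R[A]$ is {\it primitive} if its coefficients generate the unit ideal. Inverting the primitive elements gives the Nagata ring $R(A)$. Every element of $R(A)$ is a unit times an element of $R$, so $R(A)$ is a principal ideal domain with the same primes as $R$. If $R$ is a field then $R(A)$ is the field of fractions of $R[A]$; in general the residue field of $R(A)$ at a prime $\pi$ is $(R/\pi)(A)$. When $A$ is infinite cyclic on $b$ we write $R(b)$, and we put $T(b)=T\otimes_RR(b)$ for an $R$--module $T$.

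The next three statements are proved in Section~\ref{proofsection}. The first collects standard facts.

\begin{lemma}\label{changelemma}
Let $(X,Y)$ have the homotopy type of a finite CW pair, with $X$ connected. Let $\kappa$ be a field and fix $i$.
\begin{enumerate}
\item Take coefficients in a domain $D$ with field of fractions $Q$, and let $D\to\kappa$ be a ring homomorphism. If $H_i(X,Y;\kappa)=0$, then $H_i(X,Y;Q)=0$.
\item Let $H_1(X)\to A$ be onto, and let $(X',Y')$ be the cover corresponding to a finite index subgroup $A'\subset A$. Then $H_i(X',Y';\kappa(A'))\cong H_i(X,Y;\kappa(A))$.
\item Suppose $\kappa$ has characteristic $p$ and carries a coefficient system on $X$. If $H_i(X,Y;\kappa)=0$, the same is true for any cyclic cover of $p$--power degree, with the coefficients pulled back.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{acycliclemma}
Let $e\ge1$, and let $i$ and $j$ be integers with $j\ne0$.
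\begin{enumerate}
\item With coefficients $b^{j\epsilon}$ we have $H_*(M_e;\zz(b))=0$.
\item Let $d$ be $1$ or a prime power, let $\chi\colon H_1(M_e)\to\zz/d$, and put $R=\kk_d[t^{\pm1}]$. With coefficients $\zeta_d^\chi t^\epsilon$ the modules $H_*(M_e;R)$ are torsion. With coefficients $\zeta_d^\chi t^{i\epsilon}b^{j\epsilon}$ we have $H_*(M_e;R(b))=0$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{limitthm}
Let $R$ be a principal ideal domain with involution, with field of fractions $Q$.
\begin{enumerate}
\item Let $X$ be a $4$--manifold with coefficients in $R(b)$, such that $H_2(X;Q(b))=0$. Then the kernel of $H_1(\partial X;R(b))\to H_1(X;R(b))$ is torsion, and is a metabolizer for the linking form on the torsion submodule of $H_1(\partial X;R(b))$.
\item Let $T$ be a finitely generated torsion $R$--module with a nonsingular linking form. Then $T[b^{\pm1}]$ embeds in $T(b)$, and if $\calp$ is a metabolizer of $T(b)$, then
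\[
P=\{\,x(1)\ |\ x\in\calp\cap T[b^{\pm1}]\,\}
\]
is a metabolizer of $T$.
\end{enumerate}
\end{theorem}

Finally, write $\Lambda=\zz[b^{\pm1}]$. Suppose $X$ is connected and $\beta\colon H_1(X)\to\zz$ is onto. If $X'$ is the associated $\ell$--fold cyclic cover, the Milnor exact sequence gives
\begin{equation}\label{milnor}
0\to H_1(X;\Lambda)/(b^\ell-1)\to H_1(X')\to\zz\to0.
\end{equation}
This splits, so any homomorphism defined on the first group extends to $H_1(X')$.

\section{Isolating one copy of $K$ in a cover}

The hypothesis of Theorem~\ref{generalthm} enters only through the following result.

\begin{theorem}\label{coverthm}
Under the hypotheses of Theorem~\ref{generalthm}, there are a connected $4$--manifold $X$ and a surjection $(\alpha,\beta)\colon H_1(X)\to\zz^2$ such that:
\begin{enumerate}
\item $\partial X=M\sqcup N$, and each component of $N$ is some $M_e$ with $e$ a power of $2$ (possibly $e=1$).
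\item $\alpha(\mu)=1$ and $\beta(\mu)=0$, while $\beta$ is nonzero on every component of $N$.
\item With coefficients $b^\beta$, we have $H_2(X;\ff_p(b))=0$ for every prime $p$.
\end{enumerate}
\end{theorem}

Adding a split unknot if necessary, assume that $U$ has $r\ge2$ components. Let $W$ be the exterior of the slice disks for $U(\eta,K)$; it has the homology of a wedge of $r$ circles. Let $B=\natural^r\,S^1\times B^3$, whose boundary is the zero surgery on $U$, and let $\nu\subset\partial B$ be a tubular neighborhood of $\eta$. Then $\partial W$ is the union of $\overline{\partial B-\nu}$ and the exterior $E$ of $K$. Glue $W$ to $B$ along $\overline{\partial B-\nu}$ and call the result $V$. We have $\partial V=E\cup\nu=M$, and the core $\eta$ of $\nu$ is a meridian of $K$. Put $Y=B\cup M=B\cup\partial W$. By excision and duality,
\begin{equation}\label{base}
H_i(V,Y)=H_i(W,\partial W)=H^{4-i}(W)=0\qquad\text{for } i\le2.
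\end{equation}

The manifold $B$ deformation retracts to a wedge of circles $G$. In $G$ we represent $\eta$ by a cyclically reduced word of length $|\eta|$, that is, by an immersed loop. Given a finite cover $V'$ of $V$, we write $Y'$, $B'$, $G'$ and $\nu'$ for the preimages. The components of the preimage of $\eta$ are called {\it elevations}, and we view them as immersed loops in the graph $G'$.

\begin{definition}
A {\it stage} is a connected finite cover $V'$ of $V$, together with an elevation $c$ that maps to $\eta$ with degree one, such that:
\begin{enumerate}
\item[(a)] $H_i(V',Y';\ff_2)=0$ for $i\le2$, and each component of $\partial V'$ is a cover $M_e$ of $M$ with $e$ a power of $2$.
\item[(b)] $H_i(V',Y';\ff_p(A))=0$ for $i\le2$ and all primes $p$, where $A$ is the largest free abelian quotient of $H_1(V')$ in which $c$ vanishes.
\end{enumerate}
\end{definition}

By~\eqref{base} and Lemma~\ref{changelemma}(1), $(V,\eta)$ is a stage. At any stage, each boundary component $M_e$ contains exactly one component of $\nu'$ and retracts onto it. Hence $Y'$ retracts onto $B'$, and $H_1(Y')$ is the sum of $H_1(G')$ and a group of odd order. It follows from (a) that $G'$ is connected and that
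\begin{equation}\label{twolocal}
H_1(G';\zz_{(2)})\cong H_1(V';\zz_{(2)}).
\end{equation}
In particular $A\ne0$, since $r\ge2$.

\begin{lemma}\label{stagelemma}
Let $(V',c)$ be a stage.
\begin{enumerate}
\item Let $\phi\in H^1(G';\zz)$ vanish on $c$ and be nonzero modulo $2$. The double cover of $G'$ defined by $\phi$ extends uniquely to a double cover $V''$ of $V'$, and $V''$, with either lift of $c$, is a stage.
\item Given finitely many nonzero elements of $A$, there is a surjection $\beta\colon A\to\zz$ that is nonzero on each of them and satisfies $H_i(V',Y';\zz(b))=0$ for $i\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Uniqueness follows from~\eqref{twolocal}, which also shows that an odd multiple of $\phi$ extends to an integral class on $V'$. This class factors through $A$, so $V''$ corresponds to a subgroup $A'\subset A$ of index two. On each boundary component the class is a multiple of $\epsilon$. This and Lemma~\ref{changelemma}(3) give (a). By Lemma~\ref{changelemma}(2), $H_i(V'',Y'';\ff_p(A'))=0$ for $i\le2$. The map $H_1(V'')\to A'$ kills both lifts of $c$, so Lemma~\ref{changelemma}(1) gives (b).

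(2) The residue fields of the principal ideal domain $\zz(A)$ are the $\ff_p(A)$, so (b) implies that $H_i(V',Y';\zz(A))=0$ for $i\le2$. The chain complex therefore has a contraction in degrees at most $2$. The matrix entries of this contraction have a common primitive denominator $f\in\zz[A]$. Choose a surjection $\beta$ that is nonzero on the given elements and injective on the support of $f$. The image of $f$ in $\Lambda$ is then primitive, so the contraction specializes to one over $\zz(b)$.
\end{proof}

We call the passage from $V'$ to $V''$ in (1) a {\it move}.

\begin{proof}[Proof of Theorem~\ref{coverthm}]
Starting from $(V,\eta)$, we improve the stage by three series of moves.

\smallskip
{\it Step 1: we make $c$ an embedded circle in $G'$.} This is the tower argument of Papakyriakopoulos. Let $S\subset G'$ be the image of $c$. If $b_1(S)\ge2$, choose a surjection $H_1(S)\to\zz$ that kills $c$, extend it over the graph $G'$, and make the corresponding move. The image of the new $c$ maps onto $S$. It does not map injectively, since the double cover has no section over $S$. So the number of cells in the image increases. This number is at most $2|\eta|$, and hence we eventually reach $b_1(S)=1$. Since $c$ is immersed, $S$ is then a circle covered by $c$. The degree is one because $\eta$ is not a proper power. Later moves keep $c$ embedded.

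\smallskip
{\it Step 2: we find $\alpha\in H^1(V';\zz)$ with $\alpha(c)=1$.} Choose any $\beta$ as in Lemma~\ref{stagelemma}(2). Then $H_1(V';\zz(b))\cong H_1(Y';\zz(b))$. Retracting $Y'$ to $G'$ and reading off the coefficient of one edge of $c$ gives a linear map $H_1(V';\zz(b))\to\zz(b)$ that takes $c$ to $1$. Clearing denominators, we get a $\Lambda$--linear map $H_1(V';\Lambda)\to\Lambda$ that takes $c$ to a primitive polynomial $f$.

Let $\ell$ be a power of $2$ that exceeds the difference between the highest and lowest exponents of $f$. Then $f$ is an indivisible element of the free abelian group $\Lambda/(b^\ell-1)$. By~\eqref{milnor}, the $\ell$--fold cyclic cover defined by $\beta$ carries a class $\alpha$ with $\alpha(c)=1$. This cover is reached by a series of moves, and $\alpha$ pulls back under all later ones.

\smallskip
{\it Step 3: we make every other elevation nonzero in $A$.} Let $c_1\ne c$ be an elevation. We claim that no subpath of $c_1$ runs all the way around $c$. Such a subpath would have length $|\eta|$. As part of $c_1$ it would spell a cyclic permutation of $\eta$. A nontrivial element of a free group is not conjugate to its inverse, so the subpath would follow the direction of $c$. The $|\eta|$ cyclic permutations of $\eta$ are distinct words, as $\eta$ is not a proper power. So $c_1$ and $c$ would pass through the same vertex at the same position in the word $\eta$, and unique path lifting would give $c_1=c$.

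It follows that $c_1$ is essential in the graph $G'/c$ obtained by collapsing $c$ to a point. Indeed, $c_1$ is not contained in $c$. A backtrack in its image would come from a subpath consisting of an edge, a closed path in $c$, and the same edge reversed. That closed path is immersed and nonconstant, and so would run all the way around $c$.

Let $D_0=\pi_1(G'/c)$, and let $D_{k+1}$ be the kernel of $D_k\to H_1(D_k;\ff_2)$. These are normal subgroups of $2$--power index in a free group, and their intersection is trivial. Thus $c_1\in D_k-D_{k+1}$ for some $k=k(c_1)$, and every conjugate of a nonzero power of $c_1$ is nonzero in the free abelian group $H_1(D_k)$. Let $D=D_j$, where $j\ge k(c_1)$ for all $c_1$, and pull the corresponding cover of $G'/c$ back to $G'$. The result is reached by moves, because every double cover of a graph is defined by an integral class, and the pullbacks of these classes kill all lifts of $c$.

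At the new stage, an elevation lying over some $c_1$ has nonzero image in $H_1(D)$, while the chosen lift of $c$ has image zero. The remaining elevations are the lifts of $c$, which are disjoint embedded circles in a graph. So every other elevation is linearly independent of the new $c$ in $H_1(G')$. By~\eqref{twolocal}, it is nonzero in $A$.

\smallskip
Let $X$ be the final stage. Identify $M$ with the boundary component containing $c$, so that $\mu=c$. By Lemma~\ref{stagelemma}(2) and Step 3, choose $\beta$ to be nonzero on all the other elevations. Then (1) and (2) hold, and $(\alpha,\beta)$ is onto.

For (3), let $\kappa=\ff_p(b)$. By the choice of $\beta$, $H_2(X,Y';\kappa)=0$. By excision, $H_2(Y',\partial X;\kappa)=H_2(B',\nu';\kappa)$, and this is the kernel of $H_1(\nu';\kappa)\to H_1(G';\kappa)$. The components of $\nu'$ on which $\beta\ne0$ are acyclic, so $H_1(\nu';\kappa)$ is spanned by $c$. Since $c$ is embedded, it is nonzero in $H_1(G';\kappa)$. Hence $H_2(Y',\partial X;\kappa)=0$. The exact sequence of the triple gives $H_2(X,\partial X;\kappa)=0$, and (3) follows by duality.
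\end{proof}

\section{Proof of Theorems~\ref{mainthm} and~\ref{generalthm}: Casson--Gordon invariants}

The link $B_n(K)$ has the form $U(\eta,K)$ where, in a suitable basis of the free group, $\eta$ is the iterated commutator $[x_1,x_2]$, $[[x_1,x_2],[x_3,x_4]]$, and so on. The lowest nonconstant term of its Magnus expansion contains $X_1X_2\cdots X_{2^n}$ with coefficient $\pm1$. For a $k$th power that term is divisible by $k$. Hence $\eta$ is nontrivial and is not a proper power, and it suffices to prove Theorem~\ref{generalthm}.

Fix $X$, $\alpha$ and $\beta$ as in Theorem~\ref{coverthm}. On each component of $\partial X$, both $\alpha$ and $\beta$ are multiples of $\epsilon$.

\subsection*{Algebraic sliceness}
Let $R=\qq[t^{\pm1}]$ and use the coefficients $t^\alpha b^\beta$. Lemma~\ref{changelemma}(1), applied to the map $\zz[t^{\pm1},b^{\pm1}]\to\ff_2(b)$ that sends $t$ to $1$, gives $H_2(X;\qq(t,b))=0$. By Lemma~\ref{acycliclemma}, $N$ is acyclic over $R(b)$, so $H_1(\partial X;R(b))=H_1(M;R)(b)$. Theorem~\ref{limitthm} now provides a metabolizer for the Blanchfield form, and $K$ is algebraically slice.

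\subsection*{The metabolizer}
Let $m$ be a power of a prime $p$, and put $T=H_1(\Sigma_m)$. Let $X_m$ be the $m$--fold cyclic cover of $X$ defined by $\alpha$. Then $\partial X_m=M_m\sqcup N_m$, where $N_m$ is the preimage of $N$, and $\beta$ is still surjective on $H_1(X_m)$. Parts (3) and (1) of Lemma~\ref{changelemma} give, in turn, $H_2(X_m;\ff_p(b))=0$ and
\begin{equation}\label{pcontrol}
H_2(X_m;\qq(b))=0.
\end{equation}
By Lemma~\ref{acycliclemma}, $H_1(\partial X_m;\zz(b))=\zz(b)\mu_m\oplus T(b)$. By Theorem~\ref{limitthm}, the kernel $\calp$ of the map from this module to $H_1(X_m;\zz(b))$ is a metabolizer of $T(b)$, and
\[
P=\{\,x(1)\ |\ x\in\calp\cap T[b^{\pm1}]\,\}
\]
is a metabolizer of $T$. The deck transformations of $X_m$ preserve $\calp$, and therefore preserve $P$.

\subsection*{Extending the character}
Let $d>1$ be a power of a prime $q$, and let $\chi\colon T\to\zz/d$ vanish on $P$. Put $H=H_1(X_m;\Lambda)$, a finitely generated $\Lambda$--module, and let $J\subset H$ be the image of
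\[
H_1(\partial X_m;\Lambda)=H_1(M_m)[b^{\pm1}]\oplus H_1(N_m;\Lambda).
\]
Consider the character $(x,y)\mapsto\chi(x(1))$ of this direct sum. If $(x,y)$ maps to zero in $H$, then tensoring with $\zz(b)$ shows that $x\in\calp\cap T[b^{\pm1}]$, and so $\chi(x(1))=0$. Thus the character descends to $J$. It vanishes on $IJ$, where $I\subset\Lambda$ is the ideal $(d,b-1)$.

By the Artin--Rees lemma, $I^hH\cap J\subset IJ$ for some $h$. So the character descends further, to the image of $J$ in the finite $q$--group $H/I^hH$. It therefore extends to a homomorphism $H/I^hH\to\zz/d'$, where $d'$ is a power of $q$ and $\zz/d\subset\zz/d'$ in the usual way. The element $b$ lies in the finite $q$--group $1+I/I^h$. Hence $b^\ell$ acts trivially on $H/I^hH$ for every sufficiently large power $\ell$ of $q$.

For such an $\ell$, let $X'$ be the $\ell$--fold cyclic cover of $X_m$ defined by $\beta$. By~\eqref{milnor}, our character extends to $\chi'\colon H_1(X')\to\zz/d'$. On $X'$ we also have the integral classes $\alpha'=\alpha/m$ and $\beta'=\beta/\ell$. The boundary components of $X'$ are of two kinds.
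\begin{itemize}
\item There are $\ell$ copies of $M_m$. On each, $(\chi',\alpha',\beta')=(\chi,\epsilon,0)$.
\item There are components $M_e$ lying over $N$. On each, $\alpha'$ and $\beta'$ are multiples of $\epsilon$, and $\beta'\ne0$. A loop in the kernel of $\epsilon$ comes from $H_1(N_m;\Lambda)$, so $\chi'$ also factors through $\epsilon$.
\end{itemize}

Theorem~\ref{coverthm}(3) and Lemma~\ref{changelemma}(1) give $H_2(X;\ff_q(t,b))=0$. The cover $X'$ corresponds to $m\zz\times\ell\zz\subset\zz^2$, so $H_2(X';\ff_q(t,b))=0$ by Lemma~\ref{changelemma}(2). Apply Lemma~\ref{changelemma}(1) to the map $\zz[\zeta_{d'}][t^{\pm1},b^{\pm1}]\to\ff_q(t,b)$ that sends $\zeta_{d'}$ to $1$, and apply Lemma~\ref{changelemma}(2) to~\eqref{pcontrol}. We obtain
\begin{equation}\label{vanish}
H_2(X';\kk_{d'}(t,b))=0\qquad\text{and}\qquad H_2(X';\qq(b))=0,
\end{equation}
where the coefficients are $\zeta_{d'}^{\chi'}t^{\alpha'}b^{\beta'}$ and $b^{\beta'}$, respectively.

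\subsection*{The Witt class}
For a $4$--manifold $\Omega$ over $\zz/d'\times\zz^2$, use these two coefficient systems to define
\[
\delta(\Omega)=\omega(\Omega;\kk_{d'}(t,b))-\omega(\Omega;\qq(b))\in W(\kk_{d'}(t,b)).
\]
For closed $\Omega$ this is a bordism invariant, and it vanishes when the coefficients are trivial. The reduced bordism group is $H_4(\zz/d'\times\zz^2)\cong(\zz/d')^2$. Hence $d'\delta(\Omega)=0$ whenever $\Omega$ is closed.

By~\eqref{vanish}, $\delta(X')=0$. We next cap off the boundary components that lie over $N$. If $\Theta$ is a Seifert matrix for $K$, then $M$ bounds a connected $4$--manifold $C$ over $\zz$ whose intersection form over $\qq(s)$ is $(1-s)\Theta+(1-s^{-1})\Theta^T$; see~\cite{Ko} and~\cite[Section~5]{COT}. Since $K$ is algebraically slice, this form vanishes on a subspace of half the dimension. The same is true for the $e$--fold cyclic cover $C_e$. Indeed, Lemma~\ref{changelemma}(2) identifies $H_2(C_e;\qq(s^e))$ with $H_2(C;\qq(s))$, and the form of $C_e$ is that of $C$ followed by a linear map $\qq(s)\to\qq(s^e)$. It is nonsingular because $M_e$ is acyclic over $\qq(s^e)$. So $\omega(C_e;\qq(s^e))=0$.

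On a component $M_e$ over $N$, both coefficient systems factor through $\epsilon$, and so extend over $C_e$. Since $\beta'\ne0$ there, each is induced by an embedding of the field $\qq(s^e)$ that respects the involutions. Thus $\delta(C_e)=0$. Attaching the $C_e$ to $X'$ gives a manifold $\widehat X$ with $\delta(\widehat X)=0$, whose boundary is $\ell$ copies of $M_m$.

Let $Z$ be the manifold used to define $\tau(K,\chi)$, with $\beta'=0$. Glue $d$ copies of $\widehat X$ to $\ell$ copies of $-Z$. The result is closed, and so $d'\ell\,\delta(Z)=0$. Now $\delta(Z)$ is the image of $\omega(Z;\kk_d(t))-\omega(Z;\qq)$ under
\[
W(\kk_d(t))\to W(\kk_{d'}(t))\to W(\kk_{d'}(t,b)).
\]
The second map is injective, because an anisotropic form stays anisotropic: an isotropic vector could be scaled to have polynomial entries, not all divisible by $b-1$, and then evaluated at $b=1$. The kernel of the first map is killed by $d'/d$. Indeed, the basis $\{\zeta_{d'}^i\ |\ 0\le i<d'/d\}$ of $\kk_{d'}$ over $\kk_d$ is orthonormal for the normalized trace, so the corresponding transfer takes an extended form to $d'/d$ copies of the original. We conclude that a power of $q$ kills $\omega(Z;\kk_d(t))-\omega(Z;\qq)$. This proves (1).

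\subsection*{The twisted polynomial}
Here we change $\beta'$ so as to isolate one of the $\ell$ copies of $M_m$. Since $\calp$ is torsion, $\mu_m$ is not a torsion element of the $\Lambda$--module $H$. So there is a $\Lambda$--linear map $\psi\colon H\to\Lambda$ with $\psi(\mu_m)=g\ne0$. It kills the image of the torsion module $H_1(N_m;\Lambda)$. Take $\ell$ so large that $g,bg,\dots,b^{\ell-1}g$ are distinct in $\Lambda/(b^\ell-1)$, and choose an additive map $\theta\colon\Lambda/(b^\ell-1)\to\zz$ that takes distinct values on them. Extend $\theta\psi$ to $H_1(X')$ using~\eqref{milnor}, and set
\[
\gamma=\theta\psi-\theta(g)\,\alpha'.
\]
Then $\gamma$ is a multiple of $\epsilon$ on every boundary component, and it vanishes on exactly one of the $\ell$ copies of $M_m$. For large $k$, the class $\beta''=\gamma+k\beta'$ vanishes on that copy and on no other boundary component.

By~\eqref{vanish} and Lemma~\ref{changelemma}(1), we have $H_2(X';\kk_{d'}(t,b,u))=0$ for the coefficients $\zeta_{d'}^{\chi'}t^{\alpha'}b^{\beta'}u^\gamma$. This is expressed by the nonvanishing of certain minors of the boundary matrices. For large $k$, these minors remain nonzero under the substitution $(b,u)\mapsto(b^k,b)$. So the first equation of~\eqref{vanish} still holds with $\beta''$ in place of $\beta'$.

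Use these new coefficients, and let $R=\kk_{d'}[t^{\pm1}]$. By Lemma~\ref{acycliclemma}, $H_1(M_m;R)$ is torsion and $H_1(\partial X';R(b))=H_1(M_m;R)(b)$. By Theorem~\ref{limitthm}, the linking form on $H_1(M_m;R)$ has a metabolizer. If $f$ is the order of the metabolizer, then $\Delta_\chi=f\bar f$ up to a unit. So $\Delta_\chi$ is a norm over $\kk_{d'}$.

Suppose that $q$ is odd. Since $\Delta_\chi$ is self-conjugate up to a unit, it is a norm over $\kk_d$ provided that each self-conjugate prime $\pi$ of $\kk_d[t^{\pm1}]$ divides it an even number of times. The extension $\kk_{d'}/\kk_d$ is Galois of odd degree, so $\pi$ splits into an odd number of distinct primes. The involution permutes these primes, and hence fixes one. The multiplicity of that prime in $\Delta_\chi$ is even, and it equals the multiplicity of $\pi$. This proves (2) and completes the proof of Theorems~\ref{mainthm} and~\ref{generalthm}.\qed

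\begin{proof}[Proof of Corollary~\ref{tablecor}]
Suppose $B_n(K)$ is slice, so that $K$ is algebraically slice. By~\cite{HKL}, all but $17$ of the algebraically slice prime knots with at most $12$ crossings are slice. For $16$ of these it is shown there that, for suitable primes $m$ and odd primes $d$, no invariant metabolizer satisfies conclusion (2) of Theorem~\ref{mainthm}. The last one, $12a631$, is now known to be slice; see~\cite{DG} for the completed census. So $K$ is slice. The other implication holds for all knots.
\end{proof}

\section{Branched covers of odd degree}

\begin{proof}[Proof of Theorem~\ref{ballthm}]
Let $W$ be the exterior of the slice disks for $B(K)$. Zero surgery on the Borromean rings $U\cup\eta$ is the $3$--torus, with the three meridians as coordinate circles. It follows that
\[
\partial W=(S\times S^1)\cup E,
\]
where $S$ is a once punctured torus, $\partial S$ is the meridian of $K$, and the $S^1$ factor is the longitude of $K$. The meridians $a_1$ and $a_2$ of $U$ project to a basis of $H_1(S)$, so $S\to W$ is a homology equivalence. Zero surgery on $a_1$ and $a_2$ undoes the surgery on $U$, and so replaces $S\times S^1$ with $D^2\times S^1$.

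Consider a tower $S'\to S$ of connected cyclic covers of $p$--power degree. By Lemma~\ref{changelemma}(3) and induction, it extends to a tower $W'\to W$ with $H_*(W',S';\ff_p)=0$. At each step the preimage of $E$ consists of cyclic covers $E_e$, in which the longitude is null-homologous. Hence $\partial W'$ is the union of $S'\times S^1$ and $E_{e_1},\dots,E_{e_h}$, where the $e_i$ are the degrees of the boundary circles of $S'$.

Let $g$ be the genus of $S'$, and choose $g$ disjoint copies of $S$ in its interior. Over each copy attach $2$--handles along $a_1$ and $a_2$ as above. This makes the base surface planar. Then attach $2$--handles, with the product framing, along curves parallel to $h-1$ of its boundary circles. Each of these curves lies on a separating vertical torus and has the framing given by that torus. The surgery therefore produces the connected sum of the two sides, each filled so as to kill the curve. The new boundary is $\Sigma_{e_1}\#\cdots\#\Sigma_{e_h}$. The $2g+h-1$ attaching curves form a basis of $H_1(S')$, so the new $4$--manifold is a $\zz_{(p)}$--homology ball.

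A connected $p$--fold cyclic cover of $S$ has $p\ge3$ boundary circles. Each has degree one, and the only relation among them in homology is that their sum is zero. So there are characters to $\zz/m$ taking the values $(1,-1,0,\dots,0)$ and $(1,1,-2,0,\dots,0)$ on these circles. Since $m$ is odd and $\Sigma_1=S^3$, the two resulting towers show that $\Sigma_m\#\Sigma_m$ and $\Sigma_m\#\Sigma_m\#\Sigma_m$ both bound $\zz_{(p)}$--homology balls. Subtracting in the $\zz_{(p)}$--homology cobordism group gives the result. All of these constructions are smooth if $W$ is.
\end{proof}

\section{Proofs of Lemmas~\ref{changelemma} and~\ref{acycliclemma} and Theorem~\ref{limitthm}}\label{proofsection}

\begin{proof}[Proof of Lemma~\ref{changelemma}]
(1) The rank of each boundary matrix over $Q$ is at least its rank over $\kappa$.

(2) The ring $\kappa[A]\otimes_{\kappa[A']}\kappa(A')$ is a domain of finite dimension over a field, and so equals $\kappa(A)$. Thus the two chain complexes are the same.

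(3) The homology of the cover is that of $(X,Y)$ with coefficients in $\kappa[\zz/p^a]$. The powers of the augmentation ideal give a finite filtration of this module, and each quotient is the given coefficient system $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{acycliclemma}]
Since $\Delta_K(1)=\pm1$, the manifold $M$ is acyclic over $\ff_q(s)$, with coefficients $s^\epsilon$, for every prime $q$. By Lemma~\ref{changelemma}(2), so is $M_e$. If $d$ is a power of $q$, then Lemma~\ref{changelemma}(1), applied to $\zz[\zeta_d][s^{\pm1}]\to\ff_q(s)$, shows that $M_e$ is acyclic over $\kk_d(s)$ with coefficients $\zeta_d^\chi s^\epsilon$. This proves the statement about torsion.

Now let $\kappa$ be a residue field of $\zz$ in case (1), or of $R$ in case (2). Since $j\ne0$, the element $b^j$ or $t^ib^j$ of $\kappa(b)$ is transcendental over $\kappa$. So the chain complex over $\kappa(b)$ is obtained from one of the acyclic complexes above by a field extension. A finitely generated free complex over $\zz(b)$ or $R(b)$ that is acyclic modulo every prime is acyclic.
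\end{proof}

\begin{proof}[Proof of Theorem~\ref{limitthm}]
(1) This is the usual duality argument. Take coefficients in $R(b)$. By duality $H_2(X,\partial X)$ is torsion, so the kernel $\calp=\partial H_2(X,\partial X)$ is torsion. Duality and universal coefficients give a nonsingular linking pairing between $H_2(X,\partial X)$ and the torsion submodule of $H_1(X)$. For a torsion class $y\in H_1(\partial X)$, the linking of $\partial z$ with $y$ is, up to sign, the linking of $z$ with the image of $y$ in $H_1(X)$. Hence $y\in\calp^\perp$ exactly when that image is zero.

(2) Choose a composition series $0=T_0\subset\dots\subset T_k=T$, with quotients the residue fields $\kappa_i$. A primitive polynomial acts injectively on each $\kappa_i[b^{\pm1}]$, and hence on $T[b^{\pm1}]$. So $T[b^{\pm1}]$ embeds in $T(b)$. For the same reason, $(Q/R)[b^{\pm1}]$ embeds in $Q(b)/R(b)$.

Put $P_0=\calp\cap T[b^{\pm1}]$. The linking of two elements of $P_0$ is a Laurent polynomial with coefficients in $Q/R$, and it is zero. Setting $b=1$ shows that $P\subset P^\perp$. It remains to show that the length of $P$ over $R$ equals the length of $\calp$ over $R(b)$, which is $k/2$.

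Since $b-1$ is a unit of $R(b)$, we have $P_0\cap(b-1)T[b^{\pm1}]=(b-1)P_0$. Thus $P\cong P_0/(b-1)P_0$. Filter $P_0$ by its intersections with the $T_i[b^{\pm1}]$. The $i$th quotient is an ideal of $\kappa_i[b^{\pm1}]$, so it is either zero or free of rank one over that ring. Localizing shows that the number of nonzero quotients is the length of $\calp$. On the other hand, $b-1$ is injective on each quotient, so reducing modulo $b-1$ shows that the same number is the length of $P_0/(b-1)P_0$.
\end{proof}

\section{Rational concordance and the conjecture}\label{rationalsection}

The integral homology ball in Theorem~\ref{generalthm} cannot be replaced with a rational one. The figure eight knot is slice in a rational homology ball (see~\cite{Cha2}), and hence so are its iterated Bing doubles. But $H_1(\Sigma_2)=\zz/5$ has no metabolizer. The proof of Theorem~\ref{ballthm}, by contrast, needs only that $B(K)$ is slice in a $\zz_{(p)}$--homology ball.

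The manifold $X$ of Theorem~\ref{coverthm} plays the part of a slice disk exterior for $K$, but only over rings such as $\zz(b)$, where the extra boundary $N$ is acyclic. We have no geometric version of the limit $b\to1$ that would remove $N$. In particular, our arguments do not show that a knot with slice Bing double is slice, or that Theorem~\ref{ballthm} holds for $p=2$.

\begin{thebibliography}{99}

\bibitem{CG} A.~Casson and C.~Gordon, {\it Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986, 181--199.

\bibitem{Cha2} J.~C. Cha, {\it The structure of the rational concordance group of knots}, Mem. Amer. Math. Soc. 189 (2007), no.~885.

\bibitem{Cha1} J.~C. Cha, {\it Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers}, J. Eur. Math. Soc. 12 (2010), 555--610.

\bibitem{CK} J.~C. Cha and T.~Kim, {\it Covering link calculus and iterated Bing doubles}, Geom. Topol. 12 (2008), 2173--2201.

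\bibitem{CLR} J.~C. Cha, C.~Livingston and D.~Ruberman, {\it Algebraic and Heegaard--Floer invariants of knots with slice Bing doubles}, Math. Proc. Cambridge Philos. Soc. 144 (2008), 403--410.

\bibitem{Cim} D.~Cimasoni, {\it Slicing Bing doubles}, Algebr. Geom. Topol. 6 (2006), 2395--2415.

\bibitem{CHL} T.~Cochran, S.~Harvey and C.~Leidy, {\it Link concordance and generalized doubling operators}, Algebr. Geom. Topol. 8 (2008), 1593--1646.

\bibitem{COT} T.~Cochran, K.~Orr and P.~Teichner, {\it Structure in the classical knot concordance group}, Comment. Math. Helv. 79 (2004), 105--123.

\bibitem{DG} N.~Dunfield and S.~Gong, {\it Ribbon concordances and slice obstructions: experiments and examples}, arXiv:2512.21825.

\bibitem{Har} S.~Harvey, {\it Homology cobordism invariants and the Cochran--Orr--Teichner filtration of the link concordance group}, Geom. Topol. 12 (2008), 387--430.

\bibitem{HKL} C.~Herald, P.~Kirk and C.~Livingston, {\it Metabelian representations, twisted Alexander polynomials, knot slicing, and mutation}, Math. Z. 265 (2010), 925--949.

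\bibitem{Kaw} A.~Kawauchi, {\it On links not cobordant to split links}, Topology 19 (1980), 321--334.

\bibitem{Kea} C.~Kearton, {\it Cobordism of knots and Blanchfield duality}, J. London Math. Soc. (2) 10 (1975), 406--408.

\bibitem{KL} P.~Kirk and C.~Livingston, {\it Twisted Alexander invariants, Reidemeister torsion, and Casson--Gordon invariants}, Topology 38 (1999), 635--661.

\bibitem{Ko} K.~H. Ko, {\it A Seifert-matrix interpretation of Cappell and Shaneson's approach to link cobordisms}, Math. Proc. Cambridge Philos. Soc. 106 (1989), 531--545.

\bibitem{Lev} J.~Levine, {\it Invariants of knot cobordism}, Invent. Math. 8 (1969), 98--110.

\bibitem{Lit} R.~Litherland, {\it Cobordism of satellite knots}, in Four-manifold theory, Contemp. Math. 35, Amer. Math. Soc., 1984, 327--362.

\bibitem{Liv} C.~Livingston, {\it Order 2 algebraically slice knots}, Geom. Topol. Monogr. 2 (1999), 335--342.

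\bibitem{RS} D.~Ruberman and S.~Strle, {\it Concordance properties of parallel links}, arXiv:1108.4476.

\bibitem{VC} C.~Van Cott, {\it An obstruction to slicing iterated Bing doubles}, arXiv:0907.4948.

\end{thebibliography}

\end{document}
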